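\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\def\cA{\mathcal{A}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cQ{\mathcal{Q}}
\def\fP{\mathfrak{P}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\title{\bf The sum of reciprocals of the divisors of $2^n-3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Erd\H{o}s proved that the sum of reciprocals of the divisors of
$2^n-1$ is $O(\log\log n).$ We settle the corresponding problem for
$2^n-3.$ With classical tools only, we show that this sum is
$O((\log\log n)^{0.57}).$ With the recent zero-free half-plane for
Dedekind zeta functions, we show that it is bounded, and that $2^n-3$
has $O(x/(\log x)^2)$ prime divisors up to $x,$ uniformly in $n.$ By
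the same method we determine all nondegenerate binary recurrences for
which the sum is bounded.
\end{abstract}

\section{Notation}

The letters $p,$ $q$ and $\ell$ are reserved for primes, $\gamma$ is
Euler's constant, $\xi_m=e^{2\pi i/m}$ and $\Li(x)=\int_2^x dt/\log t.$

\medskip

For an integer $N\ne 0,$ $\rad(N)$ is the product of its distinct prime
divisors, and
$$
I(N)=\sum_{d|N,\ d>0}\frac1d=\frac{\sigma(|N|)}{|N|}.
$$

$K$ is either $\Q$ or a quadratic field, $\cO$ is its ring of integers
and $D$ is its discriminant. For $p\nmid D$ we put $\chi(p)=-1$ if $K$
is quadratic and $p$ is inert, and $\chi(p)=1$ otherwise.

\medskip

For a finite Galois extension $L/\Q,$ $n_L$ is its degree, $d_L$ is the
absolute value of its discriminant, $r_L=d_L^{1/n_L},$ and $\pi_L(x)$
is the number of primes $p\le x$ that split completely in $L.$

\medskip

The constants in `$O$' and `$\ll$' are absolute unless a dependence is
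indicated.

\section{Introduction}

For every $N\ge 3$ one has $I(N)\ll\log\log N.$ For a sequence of
exponential growth this gives the bound $O(\log n)$ for the $n$-th
term. In 1971 Erd\H{o}s~\cite{Erd} proved the much stronger estimate
\begin{equation}
\label{eq:erdos}
I(2^n-1)\ll\log\log n,
\end{equation}
which is best possible. It was developed further by Erd\H{o}s, Kiss and
Pomerance~\cite{EKP} and by Engberg and Pollack~\cite{EP}.
Luca~\cite{Luca} showed that the values $I(2^n-1)$ are dense in
$[1,\infty).$

These works use the fact that $d$ divides $2^n-1$ exactly when the
order of $2$ modulo $d$ divides $n.$ The sequence $2^n-3$ has no such
structure. The exponents $n$ with $p\,|\,2^n-3,$ if there are any, form
a residue class given by a discrete logarithm, and one has to exclude
the possibility that a single $n$ lies in many of these classes. The
question whether~\eqref{eq:erdos} holds for $2^n-3$ goes back to
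Erd\H{o}s.\footnote{We recall it as one of the problems raised
in~\cite{Erd}, but have not been able to check this attribution against
the original text.} On average over $n$ the functions $\sigma(N)/N$ and
$\varphi(N)/N$ are well understood along linear recurrences, by the
work of Shparlinski~\cite{Shp} and of Luca and Shparlinski~\cite{LS}.
However, we know of no earlier bound for $I(2^n-3)$ that holds for
every $n$ and is of smaller order than $\log n.$

We answer the question affirmatively, and show that $I(2^n-3)$ is in
fact bounded. If $p$ divides $2^n-3,$ then $u=2^n/3$ is an $\ell$-th
power modulo $p$ for every prime $\ell\,|\,p-1.$ But $u$ is not an
$\ell$-th power in $\Q,$ and the discriminant of
$\Q(\xi_\ell,u^{1/\ell})$ is bounded independently of $n.$ Hence each
small prime factor of $p-1$ imposes a restrictive condition on $p,$
uniformly in $n.$ A sieve then shows that the prime divisors of $2^n-3$
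obey the same upper bound as the primes of the form $2q+1.$

The use of Kummer extensions to obstruct an exponential congruence is
found in Schinzel~\cite{Sch} and in Corrales-Rodrig\'a\~nez and
Schoof~\cite{CS}. Sieving with these fields comes from work on Artin's
conjecture, see Hooley~\cite{Hoo} and Gupta and Murty~\cite{GM}. The
closest argument known to us is that of Jones~\cite{Jon}, who used the
Kummer fields attached to the prime factors of $p-1$ to show that a
function which is not a power map is a power map modulo $p$ only for a
set of primes of density zero.

To obtain boundedness we need a result which so far has appeared only
in preprints. Following the work~\cite{OAI} on Dirichlet $L$-functions,
Cureton and Thorner~\cite{CT} proved that, for every number field $L,$
\begin{equation}
\label{eq:halfplane}
\zeta_L(s)\ne 0\qquad\text{for}\quad \Re s>31/32.
\end{equation}
The Main theorem of Liu~\cite{Liu} gives the same for $\Re s>7/8.$
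Theorem~\ref{thm:main}, Corollary~\ref{cor:AB} and
Theorem~\ref{thm:binary} use~\eqref{eq:halfplane}.
Theorem~\ref{thm:classical}, which already answers the question, does
not.

\section{Results}

Let $u\in K^*,$ and suppose that $u$ has norm $1$ if $K$ is quadratic.
Let $k$ and $R$ be positive multiples of $2D.$ We call the triple
$(u,k,R)$ {\it admissible} if
\begin{itemize}
\item $u$ is not an $\ell$-th power in $K$ for any prime $\ell\nmid k$;
\item $u$ is a unit of the ring $\cO[1/R].$
\end{itemize}
With congruences taken in $\cO[1/R],$ put
$$
\cP=\{p:\ p\nmid R,\ \ u\equiv 1\!\!\pmod p\}.
$$
Our main estimate does not involve the height of $u.$

\begin{theorem}
\label{thm:main}
For every admissible triple and every $x\ge 2,$
$$
\#\{p\in\cP:\ p\le x\}\ll
\frac{k}{\varphi(k)}\,\frac{x}{(\log x)^2}+x^{1-1/250}\log R.
$$
\end{theorem}

By partial summation, for $y\ge 2$ we get
\begin{equation}
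\label{eq:tail}
\sum_{\substack{p\in\cP\\ p>y}}\frac1p\ll
\frac{k}{\varphi(k)\log y}+\frac{\log R}{y^{1/250}}.
\end{equation}
This is related to $I(N)$ by the elementary inequalities
\begin{equation}
\label{eq:elem}
I(N)\le\frac{|N|}{\varphi(|N|)}\ll\exp\Big(\sum_{p|N}\frac1p\Big)\ll I(N).
\end{equation}

Let $A$ and $B$ be coprime integers with $|AB|>1,$ and let $g$ be the
greatest common divisor of the exponents in the prime factorization of
$|AB|.$ For $K=\Q$ the triple
$$
u=A/B,\qquad k=2g,\qquad R=2\rad(AB)
$$
is admissible, and $\cP$ contains every odd prime divisor of $A-B.$ Put
$Q=2g\rad(AB)\ge 4$ and $y=(\log Q)^{250}.$ Since $R\le Q$ and
$k/\varphi(k)\ll\log\log Q,$ the sum in~\eqref{eq:tail} is $O(1).$ The
primes $p\le y$ contribute at most $\log\log y+O(1).$
Thus~\eqref{eq:elem} gives the following bound.

\begin{cor}
\label{cor:AB}
For $A,$ $B$ and $g$ as above,
$$
I(A-B)\ll\log\log\big(2g\rad(AB)\big).
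$$
In particular, there is a constant $C$ such that for all $n\ge 2$
$$
\sum_{d|2^n-3}\frac1d\le C.
$$
\end{cor}

The case $A=2^n,$ $B=1$ of the corollary is~\eqref{eq:erdos}. The
corollary also gives the bound $O(\log\log n)$ for the Cullen numbers
$n2^n+1.$

Next, let $U_0,U_1,\ldots$ be integers with $U_{n+2}=aU_{n+1}+bU_n,$
where $a,b\in\Z.$ If $\alpha,\beta$ are the roots of $X^2-aX-b,$ then
\begin{equation}
\label{eq:binet}
(\alpha-\beta)U_n=\mu\alpha^n-\nu\beta^n,\qquad
\mu=U_1-\beta U_0,\quad \nu=U_1-\alpha U_0.
\end{equation}
The sequence is {\it nondegenerate} if $\alpha\beta\mu\nu\ne0$ and
$\alpha/\beta$ is not a root of unity. In that case at most one term
vanishes, and we disregard it.

\begin{theorem}
\label{thm:binary}
Let $U_n$ be a nondegenerate binary recurrence. Then $I(U_n)$ is
bounded if and only if $\alpha/\beta$ and $\mu/\nu$ are
multiplicatively independent. When they are independent,
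$$
\#\{p\le x:\ p\,|\,U_n\}\ll_U\frac{x}{(\log x)^2}
$$
uniformly for $n\ge 0$ and $x\ge 2.$
\end{theorem}

For example, $I(U_n)$ is bounded for $U_n=m2^n\pm1$ with a fixed odd
$m\ge3,$ and for the sequence $3,1,4,5,9,14,\ldots$

In the independent case, let $y\ge2$ be an integer and $M=(y!)^y.$ The
primes $p>y$ dividing $U_n$ have reciprocal sum $O_U(1/\log y),$ so a
comparison of Euler factors gives
$$
I(U_n)=I(\gcd(U_n,M))+O_U(1/\log y).
$$
Hence $I(U_n)$ is a uniform limit of ultimately periodic sequences. In
particular, its average over $N<n\le N+H$ tends to a limit as
$H\to\infty,$ uniformly in $N.$

Our last result is proved without~\eqref{eq:halfplane}.

\begin{theorem}
\label{thm:classical}
For every $\varepsilon>0$ and all $n\ge 16,$
$$
\sum_{d|2^n-3}\frac1d\ll_\varepsilon(\log\log n)^{e^{-\gamma}+\varepsilon},
\qquad e^{-\gamma}=0.5614\ldots
$$
\end{theorem}

\section{Lemmas}

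We begin with the fields. Given an admissible triple and an integer
$h\ge1,$ let $\cA_h$ be the set of primes $p\nmid R$ such that
$$
h\,|\,p-\chi(p),\qquad u^{(p-\chi(p))/h}\equiv1\pmod p.
$$

\begin{lemma}
\label{lem:fields}
Let $(u,k,R)$ be admissible, let $m$ be squarefree and coprime to $k,$
and let $h$ be either $1$ or a prime divisor of $m.$ Then $X^h-u$ is
irreducible over $K(\xi_m).$ Moreover, there is a Galois extension
$L=L(h,m)$ of $\Q$ with
$$
n_L=h\varphi(m),\qquad r_L\le m^3R,
$$
in which a prime $p\nmid mR$ splits completely if and only if
$p\in\cA_h$ and $m\,|\,p-\chi(p).$
\end{lemma}

\begin{proof}
The number $m$ is odd and coprime to $D,$ so $K\cap\Q(\xi_m)=\Q.$ Let
$h=\ell$ be prime. A binomial of prime degree is reducible over a field
only if it has a root there. Thus $X^\ell-u$ is irreducible over $K.$
If it had a root in the abelian extension $K(\xi_m)$ of $K,$ this root
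would generate a normal extension of $K$ of degree $\ell,$ which would
contain $\xi_\ell.$ This is impossible, as $[K(\xi_\ell):K]=\ell-1$
does not divide $\ell.$ This proves the first assertion.

Let $\theta^h=u$ and $M=K(\xi_m,\theta),$ so that $[M:K]=h\varphi(m).$
If $K$ is quadratic, the conjugate of $u$ is $u^{-1}.$ Hence $M/\Q$ is
Galois, and it is unramified outside $mR.$ Each automorphism $\tau$ of
$M$ satisfies
$$
\tau(\xi_m)=\xi_m^i,\qquad \tau(\theta)=\xi_h^j\theta^{e}
$$
for some $i$ and $j,$ where $e=1$ if $\tau$ is trivial on $K$ and
$e=-1$ otherwise.

If $K=\Q,$ put $L=M.$ If $K$ is quadratic, consider the automorphism of
$K(\xi_m)$ that is nontrivial on $K$ and inverts $\xi_m.$ It takes
$X^h-u$ to $X^h-u^{-1},$ so it extends to an automorphism $\iota$ of
$M$ with $\iota(\theta)=\theta^{-1}.$ The formulas above show that
$\iota$ is a central involution, and we let $L$ be its fixed field. In
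both cases $L/\Q$ is Galois of degree $h\varphi(m),$ and $\tau$ is
trivial on $L$ if and only if $i\equiv e\pmod m$ and $\xi_h^j=1.$

Now let $p\nmid mR$ and let $\tau$ be the Frobenius automorphism at a
prime $\fP$ of $M$ above $p.$ Then
$$
e=\chi(p),\qquad i\equiv p\pmod m,\qquad
\xi_h^j\equiv\theta^{p-\chi(p)}\pmod{\fP}.
$$
The $h$-th roots of unity are distinct modulo $\fP.$ Therefore $p$
splits completely in $L$ if and only if $m\,|\,p-\chi(p)$ and
$u^{(p-\chi(p))/h}\equiv1\pmod{\fP}$ for all $\fP$ above $p.$ As $p$ is
unramified, this is the stated criterion.

Finally, every Galois extension $L/\Q$ satisfies
$r_L\le n_L\rad(d_L),$ see~\cite[\S1]{Ser}. Hence $r_L\le m^2\cdot mR.$
\end{proof}

We turn to counting split primes. By~\cite[Lemmas 5.4 and 5.6]{LO}, for
$1/2\le\Re s\le2$ and $t=\Im s$ we have
\begin{equation}
\label{eq:logder}
-\frac{\zeta_L'}{\zeta_L}(s)=\frac1{s-1}
-\sum_{|\Im\rho-t|\le1}\frac1{s-\rho}
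+O\big(n_L\log(r_L(|t|+2))\big).
\end{equation}
Here $\rho$ runs over the nontrivial zeros of $\zeta_L,$ and the sum
has $O(n_L\log(r_L(|t|+2)))$ terms. The next lemma is the only place
where~\eqref{eq:halfplane} is used.

\begin{lemma}
\label{lem:power}
For every finite Galois extension $L/\Q$ and every $x\ge2,$
$$
\pi_L(x)=\frac{\Li(x)}{n_L}+O\big(x^{1-1/128}\log(2r_L)\big).
$$
\end{lemma}

\begin{proof}
Let $\psi_L$ be the Chebyshev function of $L.$ In the formula
$$
\int_0^x\psi_L(v)\,dv=\frac1{2\pi i}\int_{\Re s=2}
-\frac{\zeta_L'}{\zeta_L}(s)\,\frac{x^{s+1}}{s(s+1)}\,ds
$$
move the contour to $\Re s=63/64.$ By~\eqref{eq:halfplane} every zero
stays at distance at least $1/64$ from it, so~\eqref{eq:logder} gives
$$
\int_0^x\psi_L(v)\,dv=\frac{x^2}2+O\big(x^{2-1/64}n_L\log(2r_L)\big).
$$
The function $\psi_L$ is nondecreasing. Taking differences over the two
intervals of length $x^{1-1/128}$ with an endpoint at $x,$ we obtain
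$$
\psi_L(x)=x+O\big(x^{1-1/128}n_L\log(2r_L)\big).
$$
Ideals whose norm is not prime contribute $O(n_L\sqrt x)$ to
$\psi_L(x).$ Ramified ideals of prime norm contribute at most
$n_L\log\rad(d_L)\le2n_L\log r_L,$ since a ramified prime divides $d_L$
with exponent at least $n_L/2.$ What remains is $n_L\sum\log p,$ taken
over the completely split primes $p\le x.$ Divide by $n_L$ and sum by
parts.
\end{proof}

The following three classical estimates replace Lemma~\ref{lem:power}
in the proof of Theorem~\ref{thm:classical}.

\begin{lemma}
\label{lem:classical}
Let $L/\Q$ be a finite Galois extension with group $G.$

{\rm (i)} For $y\ge3,$ the sum of $1/p$ over the primes $y<p\le y^2$
that split completely in $L$ is
$$
\ll\frac1{n_L}+\frac{\log(2r_L)}{\log y}.
$$

{\rm (ii)} If $x$ exceeds an absolute constant and
$n_L,r_L\le(\log x)^{1/4},$ then
$$
\pi_L(x)=\frac{\Li(x)}{n_L}+O\big(x\exp(-(\log x)^{1/3})\big).
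$$

{\rm (iii)} Let $C\subset G$ be a union of conjugacy classes and let
$A>0.$ If $d\le(\log x)^A$ and $\gcd(d,d_L)=1,$ then the number of
unramified primes $p\le x$ with $p\equiv1\pmod d$ and with Frobenius
class in $C$ is
$$
\frac{|C|}{|G|}\,\frac{\Li(x)}{\varphi(d)}
+O_{L,A}\Big(\frac{x}{(\log x)^A}\Big).
$$
\end{lemma}

\begin{proof}
(i) Take $s=1+1/\log y$ in~\eqref{eq:logder}. Each $1/(s-\rho)$ has
positive real part, so
$-\zeta_L'(s)/\zeta_L(s)\le\log y+O(n_L\log(2r_L)).$ The Dirichlet
series on the left has nonnegative terms, and each prime in question
contributes at least $n_Lp^{-s}\log p\ge n_L(\log y)/(e^2p).$

(ii) By~\cite[Theorem 1.3]{LO}, for $\log x\ge10n_L(\log d_L)^2$ the
error is
$$
\ll x^{\beta_0}+x\exp\big(-c\sqrt{(\log x)/n_L}\big),
$$
where $c>0$ is absolute and the first term occurs only if $\zeta_L$ has
an exceptional real zero $\beta_0.$ By Stark~\cite{Sta} (see
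also~\cite[Theorem 1.4]{LO}),
$1-\beta_0\gg\min\{1/\log d_L,\,1/r_L\}.$ Since
$\log d_L\le(\log x)^{1/4}\log\log x,$ the claim follows.

(iii) This is a weak form of the Bombieri--Vinogradov theorem for
Frobenius classes proved by Murty and Murty~\cite{MM}.
\end{proof}

We use the fundamental lemma of the sieve~\cite[Theorem 6.9]{FI} in the
following form, in which the factors $1-1/(q-1)$ have been replaced by
the larger factors $1-1/q.$

\begin{lemma}
\label{lem:sieve}
Let $z\ge2,$ $s\ge10,$ $X>0,$ and let $\cQ$ be a set of odd primes less
than $z.$ Suppose that a finite sequence of integers has the following
property: whenever $d\le z^s$ is a product of distinct primes of $\cQ$
(including $d=1$), the number of terms divisible by $d$ differs from
$X/\varphi(d)$ by at most $E.$ Then the number of terms with no prime
factor in $\cQ$ is at most
$$
\big(1+O(e^{-s})\big)X\prod_{q\in\cQ}\Big(1-\frac1q\Big)+z^sE.
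$$
\end{lemma}

The last lemma is a special case of the main theorem of
Perucca~\cite{Per}. It is needed only for the converse part of
Theorem~\ref{thm:binary}.

\begin{lemma}
\label{lem:order}
Suppose that $v\in K^*$ is not a root of unity, and let $i\ge1.$ There
is a set of prime ideals of $K$ of positive Dirichlet density modulo
which the multiplicative order of $v$ is coprime to $i.$
\end{lemma}

\section{Proof of Theorem~\ref{thm:main}}

We may assume that $x$ is large. Put $z=x^{1/3000}.$ For $p\in\cP,$ let
$h(p)$ be the largest prime $\ell$ such that
$$
\ell<z,\qquad \ell\nmid k,\qquad \ell\,|\,p-\chi(p),
$$
and let $h(p)=1$ if there is none. Denote by $N_h$ the number of
$p\in\cP$ with $p\le x$ and $h(p)=h.$

Fix $h,$ equal to $1$ or to a prime below $z$ not dividing $k.$ A prime
$p$ counted by $N_h$ belongs to $\cA_h,$ because $u\equiv1\pmod p.$
Moreover, $p-\chi(p)$ has no prime factor in the set
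$$
\cQ_h=\{q:\ h<q<z,\ \ q\nmid k\},
$$
which consists of odd primes since $k$ is even. We therefore sift by
$\cQ_h$ the sequence
$$
p-\chi(p),\qquad p\in\cA_h,\quad p\le x.
$$

Let $d\le z^{10}$ be a product of distinct primes of $\cQ_h.$ Then
$m=hd$ is squarefree, coprime to $k$ and at most $x.$ By
Lemma~\ref{lem:fields}, the number of terms divisible by $d$ is
$\pi_L(x)+O(\log(mR)),$ where $L=L(h,m).$ By Lemma~\ref{lem:power} this
equals
$$
\frac{\Li(x)}{h\varphi(h)}\cdot\frac1{\varphi(d)}
+O\big(x^{1-1/128}\log(xR)\big).
$$
Also, by Mertens' theorem,
$$
\prod_{q\in\cQ_h}\Big(1-\frac1q\Big)
\le\frac{k}{\varphi(k)}\prod_{h<q<z}\Big(1-\frac1q\Big)
\ll\frac{k}{\varphi(k)}\,\frac{\log(2h)}{\log x}.
$$
Lemma~\ref{lem:sieve} with $s=10$ now gives
$$
N_h\ll\frac{k}{\varphi(k)}\,\frac{\log(2h)}{h^2}\,\frac{x}{(\log x)^2}
+z^{10}x^{1-1/128}\log(xR).
$$
The series $\sum_h h^{-2}\log(2h)$ converges, and
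$11/3000-1/128<-1/250.$ Summing over $h<z,$ we find that
$$
\sum_hN_h\ll\frac{k}{\varphi(k)}\,\frac{x}{(\log x)^2}
+x^{1-1/250}(\log x+\log R).
$$
The term $x^{1-1/250}\log x$ is absorbed by the first one, which
completes the proof.

\section{Proof of Theorem~\ref{thm:binary}}

Put
$$
K=\Q(\alpha),\qquad \kappa=\mu/\nu,\qquad \lambda=\alpha/\beta,\qquad
R=|2D\alpha\beta\mu\nu(\alpha-\beta)^2|.
$$
If $K$ is quadratic, then $\alpha,\beta$ and $\mu,\nu$ are pairs of
conjugate algebraic integers, so $\kappa$ and $\lambda$ have norm $1.$
In all cases $R$ is a positive integer, and $\kappa,\lambda$ lie in the
finitely generated group $\Gamma$ of units of $\cO[1/R].$
By~\eqref{eq:binet}, a prime ideal not dividing $R$ divides $U_n$ if
and only if it divides $\kappa\lambda^n-1.$

Suppose first that $\kappa$ and $\lambda$ are multiplicatively
independent. Then there is a homomorphism $f:\Gamma\to\Z$ with
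$f(\lambda)=0$ and $f(\kappa)\ne0.$ If $\kappa\lambda^n=v^\ell$ with
$v\in K,$ then $v\in\Gamma$ and $f(\kappa)=\ell f(v).$ Hence the triple
$$
\big(\kappa\lambda^n,\ |2Df(\kappa)|,\ R\big)
$$
is admissible for every $n.$ Its last two entries do not depend on $n,$
and its set $\cP$ contains all prime divisors $p\nmid R$ of $U_n.$
Theorem~\ref{thm:main} gives the stated bound for the number of prime
divisors. The boundedness of $I(U_n)$ follows from~\eqref{eq:tail}
and~\eqref{eq:elem}.

Suppose now that $\kappa^i\lambda^j=1$ with $(i,j)\ne(0,0).$ As
$\lambda$ is not a root of unity, we may take $i\ge1.$ Fix $m\ge0$ with
$t=im-j>0$ and put $v=\kappa\lambda^m.$ Then $v^i=\lambda^t,$ so $v$ is
not a root of unity, and
$$
\kappa\lambda^{m+tr}=v^{1+ir}\ne1,\qquad r=0,1,2,\ldots
$$
By Lemma~\ref{lem:order}, there is a set of primes $p\nmid R$ with
divergent reciprocal sum, each of which lies below a prime ideal modulo
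which the order of $v$ is coprime to $i.$ Take any finite number of
them, and let $T$ be the product of the corresponding orders. Since
$\gcd(T,i)=1,$ there is $r\ge0$ with $T\,|\,1+ir.$ All the chosen
primes then divide the nonzero integer $U_{m+tr}.$ By~\eqref{eq:elem},
the sequence $I(U_n)$ is unbounded.

\section{Proof of Theorem~\ref{thm:classical}}

We take $K=\Q$ and the admissible triple $(u,k,R)=(2^n/3,2,6).$ Then
$\cP$ is the set of prime divisors of $2^n-3.$ Fix an integer $w\ge10.$
Let $y$ be sufficiently large in terms of $w$ alone, and put
$$
Y=\log\log y,\qquad z=\frac{\log y}{Y^3}.
$$
We shall prove that, uniformly in $n,$
\begin{equation}
\label{eq:block}
\sum_{\substack{p\in\cP\\ y<p\le y^2}}\frac1p
\le\Big(e^{-\gamma}+O\Big(\frac1w\Big)\Big)\frac{\log2}{Y}.
\end{equation}

For $p\in\cP,$ let $h(p)$ now be the largest prime divisor of $p-1$
that is less than $z.$ We split $\cP$ into three sets $\cP_1,$ $\cP_2,$
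$\cP_3$ according as
$$
h(p)>Y^2,\qquad w<h(p)\le Y^2,\qquad h(p)\le w.
$$
They are treated with parts (i), (ii) and (iii) of
Lemma~\ref{lem:classical}, respectively.

\medskip

A prime $p\in\cP_1$ with $h(p)=\ell$ splits completely in the field
$L=L(\ell,\ell),$ for which $n_L=\ell(\ell-1)$ and $r_L\le6\ell^3.$ By
Lemma~\ref{lem:classical}(i),
\begin{equation}
\label{eq:P1}
\sum_{\substack{p\in\cP_1\\ y<p\le y^2}}\frac1p
\ll\sum_{Y^2<\ell<z}\Big(\frac1{\ell^2}+\frac{\log\ell}{\log y}\Big)
\ll\frac1{Y^2}+\frac{z}{\log y}\ll\frac1{Y^2}.
\end{equation}

\medskip

For the other two sets we count the primes up to $x,$ where
$y\le x\le y^2.$ Put $z_1=(\log y)^{1/150},$ so that $Y^2<z_1<z.$ If
$p\in\cP_2$ and $h(p)=\ell,$ then $p\in\cA_\ell$ and $p-1$ has no prime
factor in $(\ell,z_1).$ Let $d\le z_1^{10}$ be a product of distinct
primes from this interval. For $L=L(\ell,\ell d),$ both $n_L$ and $r_L$
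are at most
$$
6(\ell d)^3\le6Y^6(\log y)^{1/5}\le(\log x)^{1/4}.
$$
By Lemmas~\ref{lem:fields} and~\ref{lem:classical}(ii), the number of
$p\in\cA_\ell$ with $p\le x$ and $d\,|\,p-1$ is
$$
\frac{\Li(x)}{\ell(\ell-1)\varphi(d)}
+O\big(x\exp(-(\log x)^{1/3})\big).
$$
We apply Lemma~\ref{lem:sieve} with $z_1$ in place of $z$ and with
$s=10,$ and sum over $\ell.$ Since $\log z_1=Y/150,$ this yields
\begin{equation}
\label{eq:P2}
\#\{p\in\cP_2:\ p\le x\}
\ll\frac{x}{Y\log x}\sum_{\ell>w}\frac{\log\ell}{\ell^2}
+\frac{x}{(\log x)^2}\ll\frac{x}{wY\log x}.
\end{equation}

\medskip

It remains to consider $\cP_3.$ Let $W=\prod_{\ell\le w}\ell,$ and let
$F$ be the splitting field of $\prod_{\ell\le w}(X^\ell-u).$ Through
its action on the roots, the Galois group $G$ of $F$ embeds in the
product of the affine groups of the lines $\mathbb{F}_\ell,$
$\ell\le w.$ This product has order $W\varphi(W).$

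Each $X^\ell-u$ is irreducible over $\Q(\xi_W)=\Q(\xi_{W/2}).$ For odd
$\ell$ this is in Lemma~\ref{lem:fields}. For $\ell=2$ it holds because
$\Q(\sqrt u)$ is $\Q(\sqrt3)$ or $\Q(\sqrt6),$ and these fields are
ramified at $2$ while $\Q(\xi_{W/2})$ is not. Hence $W$ divides
$[F:\Q(\xi_W)],$ and $G$ is the whole product.

Let $C$ be the set of elements of $G$ that fix a root of $X^\ell-u$ for
every $\ell\le w.$ Among the $\ell(\ell-1)$ affine permutations of
$\mathbb{F}_\ell,$ those without a fixed point are the $\ell-1$ nonzero
translations. Therefore
$$
\frac{|C|}{|G|}=\prod_{\ell\le w}\Big(1-\frac1\ell\Big).
$$
If $p\in\cP$ and $p>w,$ then each $X^\ell-u$ is separable modulo $p$
and has the root $1,$ so the Frobenius class of $p$ lies in $C.$ If
moreover $p\in\cP_3,$ then $p-1$ has no prime factor in $(w,z).$

We thus sift the numbers $p-1,$ where $p\le x$ has Frobenius class in
$C,$ by the primes of $(w,z).$ The field $F$ is unramified outside $W.$
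The pair $(F,C)$ depends only on $w$ and on $n$ modulo $W,$ so the
constant in Lemma~\ref{lem:classical}(iii) with $A=w+2$ depends only on
$w.$ Since $z^w\le(\log x)^w,$ Lemma~\ref{lem:sieve} with $s=w$ gives
$$
\#\{p\in\cP_3:\ p\le x\}\le
\big(1+O(e^{-w})\big)\Li(x)\prod_{q<z}\Big(1-\frac1q\Big)
+O_w\Big(\frac{x}{(\log x)^2}\Big).
$$
By Mertens' theorem the product is $(1+o(1))e^{-\gamma}/Y$ as
$y\to\infty.$ Together with~\eqref{eq:P2}, this shows that
$$
\#\{p\in\cP_2\cup\cP_3:\ p\le x\}
\le\Big(e^{-\gamma}+O\Big(\frac1w\Big)\Big)\frac{x}{Y\log x},
\qquad y\le x\le y^2.
$$
We sum by parts, use $\int_y^{y^2}dx/(x\log x)=\log2,$ and
add~\eqref{eq:P1}. This proves~\eqref{eq:block}.

\medskip

Now take $y=\exp(2^j),$ with $j$ large in terms of $w.$ Then
$Y=j\log2,$ and the right side of~\eqref{eq:block} is
$(e^{-\gamma}+O(1/w))/j.$ Summing over $j\le(\log\log n)/\log2,$ we get
$$
\sum_{\substack{p\in\cP\\ p\le n}}\frac1p
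\le\Big(e^{-\gamma}+O\Big(\frac1w\Big)\Big)\log\log\log n+O_w(1).
$$
The number $2^n-3$ has fewer than $n$ prime divisors, so those
exceeding $n$ have reciprocal sum less than $1.$ We choose $w$ large in
terms of $\varepsilon,$ and the theorem follows from~\eqref{eq:elem}.

\section{Sharpness of the bounds}

The order $x/(\log x)^2$ in Theorems~\ref{thm:main}
and~\ref{thm:binary} should be best possible, already for $2^n-3.$
Suppose that $q\equiv11\pmod{12}$ and that $p=2q+1$ is prime. Then
$p\equiv23\pmod{24},$ so $2$ and $3$ are quadratic residues modulo $p,$
and $2$ generates the group of quadratic residues. Hence
$p\,|\,2^n-3$ exactly when $n$ lies in a certain class modulo $q.$ By
the Chinese remainder theorem, one value of $n$ serves for all such
$p\le x.$ The Hardy--Littlewood conjecture predicts that there are
$\gg x/(\log x)^2$ of them.

Corollary~\ref{cor:AB} is sharp unconditionally, in each of its two
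parameters. If $A=2^n,$ $B=1$ and $n$ is the least common multiple of
the integers up to $y,$ then every odd prime $p\le y$ divides $A-B,$ so
$I(A-B)\gg\log y\gg\log\log g.$ If $N$ is the product of the odd primes
up to $y$ and $A=N+2,$ $B=2,$ then $g=1$ and
$I(A-B)\gg\log y\gg\log\log\rad(AB).$

The value $31/32$ in~\eqref{eq:halfplane} affects only the exponent
$1/250$ and the implied constants. Any fixed zero-free half-plane
$\Re s>1-\delta$ for the fields $L(h,m)$ would give
Corollary~\ref{cor:AB} and Theorem~\ref{thm:binary}. On the other hand,
the method needs the congruence to have two terms, and it gives no
bound for $I(3^n+2^n+1).$

\end{document}
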